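# The optimal convergence radius of Byzantine-resilient distributed optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuwaranancharoen and Sundaram ask how close honest agents can get to the true minimizer when some agents are Byzantine. We determine this radius up to absolute constants for every directed network, fault model, dimension and condition number. We also give a local polynomial-time algorithm for all $(2F+1)$-robust graphs whose radius is independent of the dimension and the network size. Its leading constant is optimal on every such graph in dimension at least four. Under a standard complexity assumption, no polynomial-time algorithm improves its worst-case radius by more than an additive constant, even on networks where unlimited computation achieves an arbitrarily small radius.

## 1. The problem and previous results

The agents are the $N$ vertices of a directed graph $G=(V,E)$. They send messages along its edges in synchronous rounds. An unknown set $B$ of agents is Byzantine: its members know everything and may send anything. The set $B$ belongs to a known family $\mathcal A$, each member of which leaves at least three honest agents. Write $H=V\setminus B$.

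The main example is that of the source paper [KS], which I call the **robust setting**. Here $F\ge1$, and:

- $\mathcal A$ consists of the *$F$-local* sets $B\neq V$: each vertex outside $B$ has at most $F$ in-neighbors in $B$.
- $G$ is *$(2F+1)$-robust*: of any two disjoint nonempty vertex sets, one contains a vertex with at least $2F+1$ in-neighbors outside that set.

Testing a vertex against its complement shows that all in-degrees are at least $2F+1$, so $|H|\ge3$. Testing two halves of $V$ shows that $N\ge4F+1$.

Honest agent $i$ has a $\mu$-strongly convex cost $f_i:\mathbb R^d\to\mathbb R$ with $L$-Lipschitz gradient and minimizer $a_i$. Let $x^*$ minimize $f=|H|^{-1}\sum_{i\in H}f_i$. Let $r$ be the radius of the smallest ball containing the honest $a_i$. The agents know $\mu$ and $L$, but not $r$. Put

$$\kappa=\frac L\mu,\qquad K=\frac{\kappa+1}{2\sqrt\kappa},\qquad D=\max_{i\in H}\|a_i\|.$$

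An algorithm *has radius $R$* if, in every execution and for all honest $i,j$,

$$\limsup_k\|x_i[k]-x^*\|\le Rr,\qquad \|x_i[k]-x_j[k]\|\to0 .$$

Let $\mathcal R$ be the infimum of the achievable radii. [KS] conjecture that linear dependence on $r$ is optimal, and leave the tight dependence on $r,\mu,L$ open.

The best previous results I know are the following. Citations other than [KS] are from memory.

- **Dimension one.** Su–Vaidya and Sundaram–Gharesifard obtain agreement in the convex hull of the $a_i$.
- **Robust graphs.** [KS] obtain error $O(\kappa\sqrt d\,r)$ without agreement on $(2F+1)$-robust graphs. With robustness growing in $d$, they obtain $O(\kappa r)$ and approximate agreement. Their trimmed-mean result requires $\kappa<d/(d-1)$.
- **Location of $x^*$.** Hendrickx–Rabbat (2020) and Zamani–Glineur–Hendrickx (2024) place $x^*$ within $O(\sqrt\kappa\,r)$ of the $a_i$. Combining this with coordinatewise consensus gives radius $O(\sqrt\kappa+\sqrt d)$.
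- **Vector agreement.** Agreement inside the honest convex hull requires $N>(d+1)F$ (Vaidya–Garg; Mendes–Herlihy). Dimension-free relaxations are known on complete graphs (El-Mhamdi et al. 2021; Farhadkhani et al. 2023), and under spectral conditions (He–Karimireddy–Jaggi; Wu–Chen–Ling; Gaucher–Dieuleveut–Hendrikx). Robust graphs can have an arbitrarily small spectral gap.
- **Tight bounds with a server.** These are known under gradient-dissimilarity or redundancy assumptions (Karimireddy–He–Jaggi 2022; Allouah et al. 2023; Liu–Gupta–Vaidya 2021). They do not determine $\mathcal R$.

## 2. New results

For $B,B'\in\mathcal A$ and $i\notin B\cup B'$, let $U(i;B,B')$ be the set of vertices with a path to $i$ in $G-(B\cup B')$, including $i$. Define the **hidden fraction**

$$\delta=\max_{B,B',i}\left(1-\frac{|U(i;B,B')|}{|V\setminus B|}\right).$$

The **reach condition** says that $U(i;B,B_1)\cap U(j;B,B_2)\neq\emptyset$ whenever both sets are defined. For at most $F$ faults, this is the known condition for scalar consensus (Tseng–Vaidya; Sakavalas–Tseng–Vaidya). It holds in the robust setting, because every vertex of such a set $U$ has at most $2F$ in-neighbors outside $U$.

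**Theorem 1 (the optimal radius).** *Let $G,\mathcal A,\kappa$ be arbitrary. If the reach condition fails, then $\mathcal R=\infty$. If it holds and $d\ge2$, then*

$$\boxed{\ \tfrac1{100}\sqrt\kappa\,\min\{1,\kappa\delta\}\ \le\ \mathcal R\ \le\ 100\sqrt\kappa\,\min\{1,\kappa\delta\}.\ }$$

*For $d=1$ the same bounds hold without the factor $\sqrt\kappa$. The upper bound is attained with geometric convergence to the ball and to exact agreement. The displayed lower bound holds for quadratic costs, even if agreement is not required.*

For example, a complete graph with at most $F<N/3$ faults has $\delta=F/(N-F)$. For $d\ge2$, its optimal error is therefore $\Theta(r\min\{\sqrt\kappa,\ \kappa^{3/2}F/N\})$.

The main difficulty in the upper bound is to reach agreement without losing a factor $\sqrt d$. Call a protocol *local* if it uses no identifiers and no knowledge of the network beyond $F$ and an upper bound $N$ on its size.

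**Theorem 2 (dimension-free agreement).** *In the robust setting, for each $\varepsilon\in(0,1)$, there is a local protocol $\mathrm{AGREE}_\varepsilon$ with the following property. If the honest inputs lie in a ball with center $c$ and radius $\rho$, both unknown, then the honest outputs satisfy*

$$\|z_i-c\|\le6\rho,\qquad\|z_i-z_j\|\le\varepsilon\rho .$$

*It uses $O(N\log(Nd/\varepsilon))$ rounds, messages of $O(N^2d)$ numbers, and polynomial computation. It is deterministic given one public matrix that depends only on $N$ and $d$.*

*A possibly inefficient protocol with the same output guarantees exists whenever the reach condition holds.*

**Corollary 3 (efficient optimization).** *In the robust setting, local algorithms achieve the following.*

*(a) With $\lceil\kappa\ln(1/\varepsilon)\rceil$ gradient evaluations per agent and one call to $\mathrm{AGREE}_\varepsilon$,*

$$\|x_i-x^*\|\le(K+6)r+6\varepsilon D,\qquad \|x_i-x_j\|\le2\varepsilon D .$$

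*(b) Drop convexity, and assume $\|\nabla f_i-\nabla f\|\le\zeta$ everywhere. With $T$ gradient evaluations and $T$ calls to $\mathrm{AGREE}_{1/14}$, each honest agent's iterates satisfy*

$$\frac1T\sum_{k<T}\|\nabla f(x_i[k])\|^2\le\frac{2L(f(0)-\inf f)}T+49\zeta^2 .$$

The radius $K+6=\frac12\sqrt\kappa+O(1)$ is nearly optimal in two senses.

**Theorem 4 (optimality of the efficient algorithm).**

*(a) For every graph in the robust setting and every $d\ge4$,*

$$\tfrac12\sqrt{\kappa-1}-\frac N{4F}\ \le\ \mathcal R\ \le\ K+6 .$$

*In particular, $\mathcal R/\sqrt\kappa\to\frac12$ as $\kappa\to\infty$ on every fixed such graph.*

*(b) Fix a rational $\kappa\ge1$, $d\ge2$, $\delta_0>0$ and $R<K$. Consider $3$-robust graphs with $1$-local faults and $\delta\le\delta_0$, and rational quadratic costs with $r\le1$. Suppose a randomized polynomial-time algorithm, given the graph, brings each honest agent within $R$ of $x^*$ with probability at least $2/3$. Then $\mathsf{NP}\cap\mathsf{coNP}\subseteq\mathsf{BPP}$, so integers can be factored in randomized polynomial time.*

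## 3. Scalar agreement and averaging

Missing or malformed messages are read as zero.

A *halving protocol* takes real honest inputs spanning an interval $[b_-,b_+]$ and returns honest outputs in a subinterval of half the length. It suffices for the honest agents to find pairwise intersecting closed intervals inside $[b_-,b_+]$. These intervals then share a point $\theta$, so their midpoints lie in $[(b_-+\theta)/2,(b_++\theta)/2]$.

**Lemma 5.** *In the robust setting there is a local halving protocol with $N$ rounds and two numbers per message.*

*Proof.* We adapt the amortized midpoint method of Charron-Bost, Függer and Nowak. Agent $i$ sets $l_i=u_i$ equal to its input. In each round, it replaces $u_i$ by the maximum of $u_i$ and the $(F+1)$-st largest $u$-value received. It updates $l_i$ symmetrically. Honest intervals $[l_i,u_i]$ only grow. They stay in $[b_-,b_+]$, because any $F+1$ received values include an honest one.

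Suppose that $u_i<\theta<l_j$ for honest $i,j$ after $N$ rounds. The sets $\{v\in H:u_v<\theta\}$ and $\{v\in H:l_v>\theta\}$ are then disjoint and nonempty at all times, and never gain members. In each round, one of them has a vertex with $2F+1$ in-neighbors outside it. At least $F+1$ of those are honest, so the vertex leaves its set. This cannot happen $N$ times. Hence the final intervals pairwise intersect. ∎

**Lemma 6.** *Suppose the agents know $G$ and $\mathcal A$.*

*(a) Under the reach condition, there is a halving protocol with $N$ rounds.*

*(b) If the honest inputs $b_j\in\mathbb R^d$ lie in a ball of radius $\rho$, then in $N$ rounds each honest agent can estimate their mean within $4\delta\rho$.*

*Proof.* As in Dolev's protocol, relay every input along every simple path. A path of honest vertices delivers the correct value.

Call $B'\in\mathcal A$ *plausible for $i$* if $i\notin B'$ and, for each $j$, all paths from $j$ to $i$ avoiding $B'$ deliver the same value. For $j\notin B'$, let $b'_j$ be this value, or $b_i$ if there is no such path. Two facts follow for honest $i$:

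1. The true set $B$ is plausible, and all its values $b'_j$ are honest inputs.
2. For every plausible $B'$, we have $b'_j=b_j$ on $U(i;B,B')$.

(a) For each plausible $B'$, agent $i$ forms the interval spanned by the $b'_j$. It then intersects these intervals. By fact 1, the result lies in $[b_-,b_+]$. By fact 2 and the reach condition, any two intervals formed by honest agents intersect. So all of them have a common point, which lies in every agent's result.

(b) Agent $i$ chooses a plausible $B'$ minimizing $\max_j\|b'_j-b_i\|$ and outputs the mean of the $b'_j$ over $V\setminus B'$. By fact 1, this maximum is at most $2\rho$.

The true and estimated means both give weight at least $1/\max\{|V\setminus B|,|V\setminus B'|\}$ to each index in $U(i;B,B')$. These common terms have total weight at least $1-\delta$, and they cancel by fact 2. In each mean, the remaining weight is at most $\delta$ and lies within $2\rho$ of $b_i$. ∎

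## 4. Dimension-free agreement

Coordinatewise agreement lets the adversary move the output within the bounding box of the honest inputs. This is the source of the factor $\sqrt d$. We will embed the inputs in a larger normed space in which the bounding box of *any* $N$ embedded points is only a constant factor larger than their enclosing ball.

For $e\in\mathbb R^m$ and $s\le m$, let $\|e\|_{(s)}$ be the Euclidean norm of the $s$ entries of largest absolute value. Put

$$\|e\|_*^2=\|e\|_{(s)}^2+\|e\|^2/m .$$

Both are norms, both are monotone in the absolute values of the entries, and

$$\|e\|_{(s)}\le\|e\|_*\le\sqrt{1+1/s}\;\|e\|_{(s)}.$$

Absolute values, maxima and inequalities of vectors are taken coordinatewise. Let $Q(x)=\Pr(|Z|\ge x)$ for a standard normal $Z$.

**Lemma 7 (embedding).** *Let $\tau\ge2$, $t=\sqrt{\tau^2+2\ln N}$, $s=1600Nd$ and $m=\lceil s/Q(\tau)\rceil$. Let $\Gamma$ be a standard Gaussian $m\times d$ matrix, and put $\Phi=6\Gamma/(5\tau\sqrt s)$. With probability at least $1-e^{-3d}$, simultaneously for all $v,v_1,\dots,v_N\in\mathbb R^d$,*

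$$\|\Phi v\|_{(s)}\ge\|v\|,\tag{1}$$

$$\Big\|\max_{j\le N}|\Phi v_j|\Big\|_*\le\frac{2t}{\tau}\max_{j\le N}\|v_j\| .\tag{2}$$

*Proof.* We use a net and Gaussian concentration, as in Milman's proof of Dvoretzky's theorem. A $1$-Lipschitz function of a standard Gaussian vector exceeds its mean, or its median, by $u$ with probability at most $e^{-u^2/2}$. The same holds for downward deviations. Take $u=4\sqrt d=\frac1{10}\sqrt{s/N}$.

Fix a $\frac1{10}$-net of the unit sphere with at most $21^d$ points. Its convex hull contains the ball of radius $\frac9{10}$.

Let $g$ be standard Gaussian in $\mathbb R^m$, and let $M$ be the median of $\|g\|_{(s)}$. The number of entries with $|g_l|\ge\tau$ is binomial with mean at least the integer $s$. It is therefore at least $s$ with probability at least $\frac12$. Thus $M\ge\tau\sqrt s\ge20u$.

Let $\chi(g)=\operatorname{dist}(g,[-t,t]^m)$, which is convex and $1$-Lipschitz. The function

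$$Q(x)e^{x^2/2}=\sqrt{2/\pi}\int_0^\infty e^{-xy-y^2/2}\,dy$$

decreases for $x\ge0$. Hence $Q(t)\le Q(\tau)/N$ and $Q(t+x)\le Q(t)e^{-tx}$. It follows that

$$\mathbb E\chi(g)^2=m\int_0^\infty2xQ(t+x)\,dx\le\frac{2mQ(t)}{t^2}\le\frac{s+1}{2N},$$

so $\mathbb E\chi(g)\le0.71\sqrt{s/N}$.

Except with probability $3\cdot21^de^{-8d}\le e^{-3d}$, every net point $v$ therefore satisfies

$$\tfrac{19}{20}M\le\|\Gamma v\|_{(s)}\le\tfrac{21}{20}M,\qquad\chi(\Gamma v)\le0.81\sqrt{s/N}.$$

By convexity, both upper bounds hold whenever $\|v\|\le\frac9{10}$. In particular, $\|\Gamma v\|_{(s)}\le\frac76M\|v\|$ for all $v$. Approximating a unit vector $v$ by a net point gives $\|\Gamma v\|_{(s)}\ge(\frac{19}{20}-\frac7{60})M=\frac56M$. This proves (1).

Now let all $\|v_j\|\le\frac9{10}$. Since $\max_j|\Gamma v_j|\le t\mathbf 1+\max_j(|\Gamma v_j|-t\mathbf 1)_+$,

$$\Big\|\max_j|\Gamma v_j|\Big\|_{(s)}\le t\sqrt s+\Big(\sum_j\chi(\Gamma v_j)^2\Big)^{1/2}\le(t+0.81)\sqrt s\le1.41\,t\sqrt s .$$

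Rescaling proves (2), because $1.001\cdot\frac{10}9\cdot\frac65\cdot1.41<2$. ∎

**Proof of Theorem 2.** Take $\tau^2=\max\{4,1.6\ln N\}$. Then $2t/\tau\le3$. Also $1/Q(\tau)=O(\tau e^{\tau^2/2})=O(N)$, so $m=O(N^2d)$. Fix a matrix $\Phi$ satisfying (1) and (2). The adversary may know it.

Agent $i$, with input $b_i$, does the following.

1. Compute $\Phi b_i$.
2. On all $m$ coordinates in parallel, run the halving protocol $J=\lceil\log_2(216m/\varepsilon^2)\rceil$ times, obtaining $y_i$. Use Lemma 5 in the robust setting and Lemma 6(a) otherwise.
3. Output $z_i=\arg\min_z\|y_i-\Phi z\|_*$.

Put $w=\max_{j\in H}|\Phi(b_j-c)|$. By (2), $\|w\|_*\le3\rho$. The halving protocol guarantees

$$|y_i-\Phi c|\le w,\qquad|y_i-y_j|\le2^{1-J}w .$$

*Accuracy.* Let $e_i=\|y_i-\Phi z_i\|_*$. By minimality, $e_i\le\|y_i-\Phi c\|_*\le3\rho$. By (1),

$$\|z_i-c\|\le\|\Phi(z_i-c)\|_*\le e_i+3\rho\le6\rho .$$

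*Agreement.* The squared objective in step 3 is a convex function plus $\|y_i-\Phi z\|^2/m$. Together with (1), this gives, for every $z$,

$$\|y_i-\Phi z\|_*^2\ge e_i^2+\|\Phi(z-z_i)\|^2/m\ge e_i^2+\|z-z_i\|^2/m.\tag{3}$$

Let $\eta=\|y_i-y_j\|_*\le6\cdot2^{-J}\rho$. Minimality of $z_j$ gives $e_j\le e_i+\eta$, so $\|y_i-\Phi z_j\|_*\le e_i+2\eta$. By (3),

$$\|z_i-z_j\|^2\le4m\eta(e_i+\eta)\le216\,m\,2^{-J}\rho^2\le\varepsilon^2\rho^2 .$$

*Cost.* There are $NJ$ rounds. With Lemma 5, each message has $2m$ numbers. Step 3 is an explicit convex program, which I treat as solved exactly. By (3), the ellipsoid method started from the least-squares fit locates its solution within $\varepsilon\rho$ in $\operatorname{poly}(m,\log(1/\varepsilon))$ operations. ∎

**The embedding dimension can be made nearly optimal.** For fixed $\gamma>0$, taking $\tau^2=\max\{4,\gamma\ln N\}$ gives $m=O(N^{1+\gamma}d)$, with $6$ replaced by $4\sqrt{1+2/\gamma}$.

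Conversely, take any linear $\Phi$ with $m$ rows. Suppose some decoder maps every point of the bounding box of $\Phi b_1,\dots,\Phi b_N$ to within $C\max_j\|b_j-c\|$ of $c$, for all $b_j$ and $c$. It must map $0$ to $0$. Split the rows evenly into $N$ groups, and let $P_j$ project onto the span of group $j$. For $b_j=c-P_jc$, the box contains $0$, so $\|c\|\le C\max_j\|P_jc\|$. Averaging over a standard Gaussian $c$ gives

$$\sqrt{d/2}\le C\big(\sqrt{\lceil m/N\rceil}+\sqrt{2\ln N}\big).$$

Thus a constant $C$ requires $m=\Omega(Nd)$ once $d\gg\log N$.

## 5. Upper bounds for optimization

The next bound is known from the work of Zamani, Glineur and Hendrickx. I include a proof, using the angle argument of [KS] with a sharper angle.

**Lemma 8.** *If all honest $a_i$ lie within $\rho$ of $c$, then $\|x^*-c\|\le K\rho$. For $d=1$, the factor $K$ can be replaced by $1$.*

*Proof.* Suppose $\|x^*-c\|>K\rho$. Then each $g_i=\nabla f_i(x^*)$ is nonzero. The standard inequality for smooth strongly convex functions gives

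$$\langle g_i,x^*-a_i\rangle\ge\frac{\|g_i\|^2+\mu L\|x^*-a_i\|^2}{\mu+L}\ge\frac{\|g_i\|\,\|x^*-a_i\|}K .$$

So the angle between $g_i$ and $x^*-a_i$ is at most $\arccos(1/K)$. The angle between $x^*-a_i$ and $x^*-c$ is less than $\arcsin(1/K)$. Hence $\langle g_i,x^*-c\rangle>0$ for every $i$, contradicting $\sum_i g_i=0$. For $d=1$, the point $x^*$ lies between the extreme $a_i$. ∎

We also use the standard fact that $T_i(x)=x-\nabla f_i(x)/L$ is $(1-1/\kappa)$-Lipschitz.

**Proof of Corollary 3.** (a) Each agent iterates $T_i$ from $0$ and obtains a point within $\varepsilon D$ of $a_i$. These points lie within $r+\varepsilon D\le2D$ of the center of the smallest ball containing the $a_i$. Apply $\mathrm{AGREE}_\varepsilon$ and Lemma 8.

(b) Start at $0$, and repeatedly apply $\mathrm{AGREE}_{1/14}$ to the points $T_i(x_i)$. Suppose the honest iterates have diameter at most $\zeta/(12L)$, and fix an honest $i$. Each $T_j$ is $2$-Lipschitz, so all honest inputs lie within $7\zeta/(6L)$ of $x_i-\nabla f(x_i)/L$.

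Theorem 2 then preserves the diameter bound. It also gives $x_i^+=x_i-(\nabla f(x_i)+e)/L$ with $\|e\|\le7\zeta$. By smoothness,

$$f(x_i^+)\le f(x_i)-\frac{\|\nabla f(x_i)\|^2-\|e\|^2}{2L}.$$

Sum over the iterations. ∎

**Proof of the upper bound in Theorem 1.** If $\kappa\delta>\frac18$, use the algorithm of Corollary 3(a), with the general form of $\mathrm{AGREE}$. Its radius is $K+6\le56\sqrt\kappa\min\{1,\kappa\delta\}$.

If $\kappa\delta\le\frac18$, start at $0$. Repeatedly replace each $x_i$ by its estimate, from Lemma 6(b), of the honest mean of the points $T_j(x_j)$. Let $E=\max_{i\in H}\|x_i-x^*\|$. Initially $E\le KD$, by Lemma 8.

The mean of the $T_j(x^*)$ is $x^*$. So the mean of the $T_j(x_j)$ is within $(1-1/\kappa)E$ of $x^*$. Also,

$$\|T_j(x_j)-x^*\|\le E+\|\nabla f_j(x^*)\|/L\le E+(K+1)r .$$

Lemma 6(b) therefore gives

$$E^+\le\Big(1-\frac1\kappa\Big)E+4\delta\big(E+(K+1)r\big)\le\Big(1-\frac1{2\kappa}\Big)E+4\delta(K+1)r .$$

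After $\lceil2\kappa\ln(1/\varepsilon)\rceil$ iterations, $E\le8\kappa\delta(K+1)r+\varepsilon KD$. Finish with $\mathrm{AGREE}_\varepsilon$, and apply Theorem 2 with $c=x^*$. The error is at most $96\kappa^{3/2}\delta r+6\varepsilon KD$, and the disagreement is $O(\varepsilon KD)$.

For $d=1$, replace $K$ by $1$ in both cases.

Finally, run the chosen algorithm afresh with $\varepsilon_n=2^{-2^n}$ for $n=1,2,\dots$, and let $x_i[k]$ be the latest completed output. Run $n$ takes at most $A2^n$ rounds, where $A$ depends only on $N,d,\kappa$. If it is the latest run completed by round $k$, then $k\le A2^{n+2}$, so $\varepsilon_n\le2^{-k/(4A)}$. Both the excess error and the disagreement thus decay geometrically. ∎

The same restarts applied to Corollary 3(a) prove the upper bound in Theorem 4(a).

## 6. Lower bounds for all algorithms

An *instance* consists of a fault set and the honest costs. We use the classical simulation method of Fischer, Lynch and Merritt.

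**Lemma 9.** *Let $I_0,\dots,I_k$ be instances with fault sets $B_0,\dots,B_k$. Suppose the sets $U_l=U(i_l;B_0,B_l)$, $1\le l\le k$, are disjoint, and that $I_0$ and $I_l$ have the same costs on $U_l$. Then every algorithm has executions of these instances in which each agent of $U_l$ has the same history in executions $0$ and $l$.*

*Proof.* Construct the executions together, round by round. Every in-neighbor $v$ of a vertex $u\in U_l$ lies in $U_l\cup B_0\cup B_l$.

- If $v\in U_l$, its messages to $u$ in the two executions coincide by induction.
- If $v$ is faulty in exactly one of them, let it copy its message to $u$ from the other.
- If $v$ is faulty in both, let it send zero to $u$ in both.

These instructions never conflict, because the $U_l$ are disjoint. ∎

Suppose an algorithm has radius $R$. Take two instances with $r\le1$, with fault sets $B,B'$ and equal costs on some $U(i;B,B')$. Agent $i$ can be made to produce the same outputs in both, so

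$$\|x^*(I)-x^*(I')\|\le2R.\tag{4}$$

From now on, scale so that $\mu=1$. For a unit vector $w$, define the admissible cost

$$\phi_{a,w}(x)=\tfrac12\|x-a\|^2+\tfrac{\kappa-1}2\langle w,x-a\rangle^2 .$$

The constructions below extend to higher dimensions by padding vectors with zeros.

**Necessity of the reach condition.** Suppose $U_1=U(i;B,B_1)$ and $U_2=U(j;B,B_2)$ are disjoint. Give every honest agent the cost $\frac12\|x\|^2$ in $I_1$, and the cost $\frac12\|x-e_1\|^2$ in $I_2$. Both instances have $r=0$. Let $I_0$ have fault set $B$ and agree with $I_l$ on $U_l$. If the radius is finite, Lemma 9 gives an execution of $I_0$ with $x_i[k]\to0$ and $x_j[k]\to e_1$. This violates agreement. ∎

**The lower bound in Theorem 1.** Choose $B,B',i$ attaining $\delta$. Put $U=U(i;B,B')$ and $h=|H|\ge3$.

We construct two instances with fault set $B$ that agree on $U$ and have all local minimizers in the unit ball. Compare each with a third instance that has fault set $B'$, the same costs on $U$, and the cost $\frac12\|x\|^2$ elsewhere. By (4), the optima of the first two instances differ by at most $4R$.

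Let $d=2$, with coordinates $(p,q)$. Put $\alpha=2\lfloor h/3\rfloor/h\in[\frac25,\frac23]$. Choose $S\subseteq H\setminus U$ of size $\beta h$, where $\beta=\min\{\delta,1-\alpha\}\ge\delta/3$. Assign each of the two costs

$$\phi_{a,w}\quad\text{with}\quad a=(0,\pm1),\quad w=(1,\pm\sqrt\kappa)/\sqrt{1+\kappa}\tag{5}$$

to $\lfloor h/3\rfloor$ honest agents outside $S$. In the first instance, all other honest agents have cost $\frac12\|x\|^2$. In the second, change the costs on $S$ to $\frac\kappa2\|x+e_1\|^2$.

By symmetry, the two optima are $(p_0,0)$ and $(p_1,0)$. Put $\sigma=\frac{\kappa-1}{\kappa+1}$. Along $q=0$, the first objective has derivative $p+\alpha\sigma(p-\sqrt\kappa)$. The second derivative expression has the additional term $\beta((\kappa-1)p+\kappa)$. Thus

$$p_0=\frac{\alpha\sigma\sqrt\kappa}{1+\alpha\sigma}\ge\tfrac27\sigma\sqrt\kappa,\qquad p_0-p_1=\frac{\beta((\kappa-1)p_0+\kappa)}{1+\alpha\sigma+(\kappa-1)\beta}.\tag{6}$$

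Since $(\kappa-1)\sigma\ge\kappa-3$, we have $(\kappa-1)p_0+\kappa\ge\frac27\kappa^{3/2}$. Therefore

$$4R\ge\tfrac27\sqrt\kappa\,\frac{\kappa\beta}{2+\kappa\beta}\ge\tfrac27\sqrt\kappa\,\frac{\kappa\delta}{6+\kappa\delta}\ge\tfrac2{49}\sqrt\kappa\min\{1,\kappa\delta\}.$$

For $d=1$, give everyone $x^2/2$, and then change the costs on $H\setminus U$ to $\kappa(x+1)^2/2$. The optimum moves by $\kappa\delta/(1+(\kappa-1)\delta)\ge\frac12\min\{1,\kappa\delta\}$. This completes the proof of Theorem 1. ∎

**The lower bound in Theorem 4(a).** Assume $\kappa>1$. Take disjoint sets $B,B'$ of size $F$; both are $F$-local. Put $n=N-2F$ and $t=F/n<1$. Use coordinates $(p,q,z)\in\mathbb R\times\mathbb R\times\mathbb R^2$, and choose unit vectors $\omega_1,\dots,\omega_n\in\mathbb R^2$ summing to zero.

The $n$ agents outside $B\cup B'$ get the costs $\phi_{a_j,a_j}$, where $a_j=(0,t,\sqrt{1-t^2}\,\omega_j)$. The other $F$ honest agents get $\phi_{a,w}$, where

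$$a=(0,-1,0),\qquad w=(\mp\sin\psi,\cos\psi,0),$$

with one sign in each instance. In each instance, the honest minimizers are unit vectors summing to zero.

Both optima have $z=0$, and they are mirror images in $p$. So (4) gives $R\ge|p|$. Put $\lambda=(\kappa-1)t/(1+t)$. Up to a constant, the first objective at $z=0$ is

$$\tfrac12(p^2+q^2)+\tfrac\lambda{2t}(tq-1)^2+\tfrac\lambda2e^2,\qquad e=(q+1)\cos\psi-p\sin\psi .$$

With $\nu=\lambda/(1+\lambda t)$, stationarity reads $p=\lambda e\sin\psi$ and $q=\nu(1-e\cos\psi)$. Hence

$$e=\frac{(1+\nu)\cos\psi}{(1+\nu)\cos^2\psi+(1+\lambda)\sin^2\psi}.$$

Choose $\psi\in(0,\pi/2)$ with $\tan^2\psi=(1+\nu)/(1+\lambda)$. Then $p=\frac\lambda2\tan\psi$. Using $1+\nu\ge\lambda(1+t)/(1+\lambda t)$, we get

$$4p^2=\frac{\lambda^2(1+\nu)}{1+\lambda}\ge(\kappa-1)\frac\lambda{1+\lambda}\cdot\frac{\lambda t}{1+\lambda t}\ge(\kappa-1)\Big(1-\frac1{1+\lambda t}\Big)^2 .$$

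Finally, $1+\lambda t\ge2\sqrt{\lambda t}\ge2\sqrt{\kappa-1}\,F/N$. This gives $p\ge\frac12\sqrt{\kappa-1}-N/(4F)$. ∎

## 7. The lower bound for efficient algorithms

We prove Theorem 4(b). The idea is to connect a large population to a small core through two channels. Only one channel can be corrupted, but it is computationally hard to tell which.

Take a language in $\mathsf{NP}\cap\mathsf{coNP}$. From an input, the Cook–Levin theorem produces 3-CNF formulas $\varphi_0,\varphi_1$ on disjoint variables, exactly one of which is satisfiable. It suffices to decide which. We may assume that each clause has three distinct variables.

**The graph.** It has the following parts.

- A core $C$ of five vertices, each sending to every other vertex of the graph.
- A population $P$, whose size is a large constant multiple of the number of other vertices, and is even.
- Vertices $z_0,z_1$, each receiving from all of $P$ and sending to all of $C$.
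- For each variable $x$, a path $u_x\to v_x\to w_x$. The vertex $u_x$ receives from all of $P$, and $w_x$ sends to all of $C$. The vertices $u_x$ and $v_x$ represent "$x$ is true" and "$x$ is false".

Declare the following pairs *forbidden*:

- $\{z_k,w_x\}$, for all $k$ and $x$.
- $\{z_k,u_x\}$ and $\{z_k,v_x\}$, for each variable $x$ of $\varphi_{1-k}$.
- One pair $\{g,c\}$ for each clause. Here $a,b,c$ are the vertices representing the assignment that falsifies the clause, and $g$ is a new *gate* vertex receiving from $a$ and $b$.

For each forbidden pair, add two *alarm* vertices. Each receives from both members of the pair and sends to all of $P$.

**The graph is 3-robust.** Of two disjoint nonempty sets, one contains at most two core vertices. Each of its vertices has at least three in-neighbors in $C$ outside the set.

**The hidden fraction is small.** A $1$-local set contains every vertex that has two in-neighbors in it. Thus two core vertices force all of $V$ into the set. The pair $\{z_0,z_1\}$ forces $C$, two vertices of $P$ force $z_0$ and $z_1$, and a forbidden pair forces $P$.

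Consequently, an admissible fault set contains at most one vertex from each of $C$, $P$ and $\{z_0,z_1\}$. It contains no forbidden pair, and hence no triple that falsifies a clause.

Suppose a union $B\cup B'$ of admissible sets contains $z_0,z_1$ and meets every variable path. Say $z_0\in B$ and $z_1\in B'$. The forbidden pairs force $B$ to contain $u_x$ or $v_x$ for each variable of $\varphi_0$. Choosing one of these for each variable gives a satisfying assignment. In the same way, $B'$ gives a satisfying assignment of $\varphi_1$. This is a contradiction.

So some route from $P$ to $C$ survives. Every set $U(i;B,B')$ therefore contains $P\setminus(B\cup B')$. This gives $\delta\le1-(|P|-2)/N\le\delta_0$ when $P$ is large enough.

**A satisfying assignment gives a fault set.** Suppose $\varphi_k$ is satisfiable. Let $B$ consist of $z_k$, the vertices representing a satisfying assignment of $\varphi_k$, and the gates whose two non-core inputs are among those vertices.

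This set is $1$-local. Core vertices have only $z_k$ as a faulty in-neighbor. Vertices of $P$ and $z_{1-k}$ have none. Path vertices and honest gates have at most one. Alarms have at most one, because $B$ contains no forbidden pair.

**The costs.** All vertices outside $P$ get $\frac12\|x\|^2$. In *world 0*, give half of $P$ each of the two costs (5), translated by $e_1$. In *world 1*, reflect these costs in the first coordinate. Each world has $r\le1$.

By the formula for $p_0$ in (6) with $\alpha=1$, the population's own optimum in world 0 has first coordinate

$$1+\frac{\kappa-1}{2\sqrt\kappa}\ge K>R .$$

Suppose $P$ is honest and is a large enough fraction of $V$. By continuity, the first coordinate of $x^*$ then exceeds $R$ in world 0 and is below $-R$ in world 1. This remains true after replacing the vectors $w$ in (5) by sufficiently close rational unit vectors.

**The simulation.** Simulate the assumed algorithm, enforcing its polynomial time bound at every agent. Use one copy of each vertex of $C$ and of each $z_k,v_x,w_x$. Use two copies, one per world, of every other vertex.

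A single vertex sends the same message to both copies of a doubled out-neighbor. Doubled vertices communicate with each other within their own world. The only edges from doubled to single vertices are $P\to z_k$ and $u_x\to v_x$. On the edges $P\to z_k$, and on $u_x\to v_x$ for variables of $\varphi_k$, deliver the message from world $k$. This simulation takes polynomial time and needs no satisfying assignment.

Suppose $\varphi_k$ is the satisfiable formula. Consider the single vertices together with world $1-k$. They run the algorithm on $G$ correctly, except for the messages on the edges just assigned to world $k$. Every such edge has an endpoint in the fault set $B$ constructed above, and that endpoint can account for the discrepancy.

The honest histories are therefore those of a legal execution with fault set $B$ and the costs of world $1-k$. Both $C$ and $P$ are honest in this execution. With probability at least $2/3$, the sign of the first coordinate of a core vertex's output identifies $1-k$. This decides the language in $\mathsf{BPP}$. ∎

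## 8. Scope

All results concern synchronous networks, and the absolute constants are not optimized. The local algorithm needs an upper bound on $N$ and a shared matrix obtained by random sampling, and its messages are longer than those of [KS]. The general algorithm of Theorem 1 uses the topology and may take exponential time. Theorem 4(b) shows that it cannot be made polynomial on all robust graphs unless factoring is easy.

**Source.** [KS] K. Kuwaranancharoen and S. Sundaram, *On the Geometric Convergence of Byzantine-Resilient Distributed Optimization Algorithms*, arXiv:2305.10810.
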